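\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Cs}{\mbox{${\rm C}^\ast$}}
\newcommand{\id}{{\rm id}}
\newcommand{\Prob}{{\rm Prob}}

\title[Minimal actions on Hilbert cube manifolds]{Minimal actions of countable groups on Hilbert cube manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05; Secondary 46L55, 57N20, 46A55}
\keywords{Minimal actions; \Cs-simplicity; Poulsen simplex; Hilbert cube; amenable actions}

\begin{document}

\begin{abstract}
We show that a non-trivial countable group is \Cs-simple if and only if it has a faithful minimal affine action on a compact convex set. The convex set can always be taken to be the Poulsen simplex. We deduce that every \Cs-simple group has a minimal topologically free action on every connected compact Hilbert cube manifold. A second construction gives the same conclusion for all highly transitive groups. In particular, some finitely generated amenable groups act minimally on the Hilbert cube. For exact groups the actions can be made amenable. We also compute the K-theory of some of the crossed products.
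\end{abstract}
\maketitle

\section{Introduction}
An action of a group on a compact space is called minimal when it has no non-empty proper closed invariant subset. Given a countable group $\Gamma$, one would like to know the spaces on which $\Gamma$ can act minimally and topologically freely. The Cantor set is such a space for every infinite $\Gamma$. For connected spaces, algebraic topology gets in the way. The Hilbert cube $Q=[0,1]^{\mathbb N}$ is an extreme case. It is homogeneous, but each of its homeomorphisms has a fixed point by Schauder's theorem, so $\mathbb Z$ cannot act minimally on it.

Glasner and Weiss \cite{GW} used skew products to find a minimal homeomorphism of $S^1\times Q$. Suzuki \cite{Suz} carried their method over to amenable actions of countable groups. Starting from the Cantor systems of R\o rdam and Sierakowski \cite{RS}, he showed that every non-amenable exact group has an amenable minimal free action on the product of the Cantor set and $M$, with a Kirchberg algebra as the crossed product. Here $M$ can be any connected closed manifold or connected compact Hilbert cube manifold. The Cantor factor is the base of the skew product, and the method does not remove it. Totally disconnected spaces are also the setting of the recent comparison theorems of Glasner--Liu \cite{GL}, Elek--Tim\'ar \cite{ET}, and Liu--Ma--Wu \cite{LMW}.

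In this paper we dispense with the Cantor factor for Hilbert cube manifolds. We prove that \emph{every non-trivial countable group which is \Cs-simple or highly transitive acts minimally and topologically freely on every connected compact Hilbert cube manifold, and can act so amenably if it is exact} (Theorem \ref{Thm:man}). Compact Hilbert cube manifolds realize all finite homotopy types. So for these groups minimality puts no restriction on the homotopy type of a connected space. The main difficulty is the case of $Q$ itself, where there is no minimal base to start from.

In Section \ref{Sec:aff} we treat \Cs-simple groups, that is, groups whose reduced \Cs-algebra is simple. They include the free groups, the linear groups with trivial amenable radical, and the free Burnside groups of large odd exponent (see \cite{BKKO}). Amenability is characterized by the existence of fixed points for affine actions on compact convex sets. We show that the opposite extreme characterizes \Cs-simplicity: a non-trivial countable group is \Cs-simple if and only if it has a faithful affine action on a compact convex set in which \emph{every} orbit is dense (Theorem \ref{Thm:aff}). The convex set can be taken to be the Poulsen simplex, which is homeomorphic to $Q$. The closest earlier result that we know is due to Glasner \cite{Gl}, who showed that the group of all affine homeomorphisms of the Poulsen simplex acts minimally. Our proof relies on the boundary theory of Kalantar and Kennedy \cite{KK}.

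In Section \ref{Sec:ht} we give a criterion for a group to act minimally on $Q$ which does not require the action to be affine. We verify it for highly transitive groups by combining Ramsey's theorem with the fixed point free action of the alternating group $A_5$ on a cell found by Floyd and Richardson \cite{FR}. It follows that the finitary symmetric group and some finitely generated simple amenable groups act minimally on $Q$. We know of no earlier example of an amenable group with this property.

In Section \ref{Sec:man} we pass from $Q$ to Hilbert cube manifolds by skew products. On the way we observe that the skew product construction of \cite{Suz} needs neither amenability nor topological freeness of the base. In Section \ref{Sec:K} we compute K-theory. For an exact \Cs-simple group $\Gamma$, we obtain a simple nuclear crossed product $C(Q)\rtimes\Gamma$ whose K-theory is the left-hand side of the Baum--Connes conjecture for $\Gamma$.

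Two questions are left open. We do not determine all groups that act minimally on $Q$; Remark \ref{Rem:obs} gives some obstructions. Also, we obtain pure infiniteness of the crossed products only for the groups covered by \cite{GGKN}.

\subsection*{Spaces of dynamical systems}
Groups denoted by $\Gamma$ are countable and discrete. For a compact metrizable space $X$, we give its homeomorphism group $\mathcal H(X)$ the topology of uniform convergence. The set $\mathcal H(\Gamma,X)$ of actions of $\Gamma$ on $X$ is closed in $\mathcal H(X)^\Gamma$, and hence completely metrizable.

An action is \emph{topologically free} if no $g\neq e$ fixes a non-empty open set pointwise. It is a \emph{boundary action} if it is minimal and strongly proximal. Equivalently, for every probability measure $\nu$, every non-empty open set $U$, and every $\epsilon>0$, there is a group element $g$ with $(g\nu)(U)>1-\epsilon$. An action on $X$ is \emph{amenable} if for every finite $S\subset\Gamma$ and $\epsilon>0$ there is a continuous map $m\colon X\to\Prob(\Gamma)$ with
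\[\sup_{x\in X}\|m(sx)-sm(x)\|_1<\epsilon\quad (s\in S).\]
A countable group is exact if and only if it has an amenable action on a compact metrizable space \cite{Oz}. An amenable action on $X$ induces an amenable action on $\Prob(X)$, by integrating $m$.

We use the following cutoff functions in all three constructions. Let $S\subset\Gamma$ be a finite symmetric set containing $e$, and let $R\geq1$ be an integer. Put $B=S^R$. Define $a\colon\Gamma\to[0,1]$ by $a(g)=1-k/R$ if $g\in B$ and $k\geq0$ is least with $g\in S^k$, and by $a(g)=0$ if $g\notin B$. Then for $s\in S$ and $g\in\Gamma$,
\begin{equation}\label{eq:a}
a(e)=1,\qquad |a(sg)-a(g)|\leq 1/R,\qquad a(g)\neq0\ \Rightarrow\ Sg\subset B.
\end{equation}
We call $(B,a)$ the \emph{cutoff} associated with $(S,R)$.

\subsection*{Hilbert cube manifolds}
A Hilbert cube manifold is a non-empty separable metrizable space which is locally homeomorphic to $Q$. A closed subset $C$ of a compact space $M$ is a \emph{Z-set} if $\id_M$ is a uniform limit of continuous maps into $M\setminus C$. A \emph{Z-embedding} is an embedding onto a Z-set. We use the following standard results, for which we refer to \cite{Ch} and \cite{vM}. Here $M$ is a compact Hilbert cube manifold.
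\begin{itemize}
\item[(Q1)] Every infinite-dimensional metrizable compact convex subset of a locally convex space is homeomorphic to $Q$ (Keller's theorem).
\item[(Q2)] $M\times Q$ is homeomorphic to $M$.
\item[(Q3)] A continuous surjection between compact Hilbert cube manifolds with contractible point inverses is a uniform limit of homeomorphisms.
\item[(Q4)] Every continuous map from a compact metrizable space $C$ to $M$ is a uniform limit of Z-embeddings. If two Z-embeddings $f_0,f_1\colon C\to M$ are homotopic, then $f_1=h\circ f_0$ for some homeomorphism $h$ isotopic to $\id_M$.
\end{itemize}

\subsection*{Notation}
\begin{itemize}
\item $\Prob(X)$ carries the weak$^\ast$ topology, and $\|\cdot\|$ is the total variation norm on measures.
\item For points $x,y$ of a convex set, $[x,y]_t:=(1-t)x+ty$.
\item $\mathcal H_0(X)$ is the path component of the identity in $\mathcal H(X)$.
\item For an action $\alpha$ on $Z$ and a space $Y$, $\bar\alpha$ is the action $\alpha\times\id_Y$ on $Z\times Y$.
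\end{itemize}

\section{Construction of minimal affine actions}\label{Sec:aff}
This section is devoted to the following theorem. Recall that, up to affine homeomorphism, there is exactly one metrizable Choquet simplex with more than one point whose extreme points are dense \cite{LOS}. It is called the Poulsen simplex. By (Q1) it is homeomorphic to $Q$.

\begin{Thm}\label{Thm:aff}
For a non-trivial countable group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is \Cs-simple.
\item $\Gamma$ has a faithful minimal action by affine homeomorphisms on a compact convex subset of a locally convex space.
\item $\Gamma$ has a faithful minimal action by affine homeomorphisms on the Poulsen simplex.
\end{enumerate}
Every action as in {\rm(2)} is a topologically free boundary action. If $\Gamma$ is \Cs-simple and exact, then the action in {\rm(3)} can be chosen to be amenable.
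\end{Thm}

We need the following results from \cite{KK} and \cite{BKKO}. A group is \Cs-simple if and only if it has a topologically free boundary action, if and only if it acts freely on its Furstenberg boundary $\partial_F\Gamma$. An exact group acts amenably on $\partial_F\Gamma$. By compactness, freeness and amenability are each witnessed by countably many continuous functions. Passing to the invariant \Cs-algebra which they generate, we see that a \Cs-simple group $\Gamma$ has a free boundary action on a compact \emph{metrizable} space $Y$, which is amenable if $\Gamma$ is exact. If $\Gamma$ is non-trivial, then $\Gamma$ and $Y$ are infinite.

The next lemma uses $Y$ to overwrite a piece of each orbit by a piece of a prescribed orbit. Overwriting at markers is a familiar way to build minimal subshifts (see for instance \cite{GTWZ}). Here convexity lets us do it gradually, with an error which is small in norm.

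\begin{Lem}\label{Lem:step}
Let $\Gamma\curvearrowright Y$ be a free boundary action on an infinite compact metrizable space. Let $T$ be a compact metrizable $\Gamma$-space and $\mu\in\Prob(T)$. Let $S\subset\Gamma$ be a finite symmetric set containing $e$, and let $\epsilon>0$. Then there are a continuous affine surjection $p\colon\Prob(T\times Y)\to\Prob(T)$ and a finite set $E\subset\Gamma$ such that for all $\nu,\nu'\in\Prob(T\times Y)$ the following hold.
\begin{enumerate}
\item $\|p(\nu)-p(\nu')\|\leq\|\nu-\nu'\|$.
\item $\|p(s\nu)-sp(\nu)\|\leq\epsilon$ for all $s\in S$.
\item $\|p(g\nu)-\mu\|\leq\epsilon$ for some $g\in E$.
\end{enumerate}
\end{Lem}
\begin{proof}
Take $R\geq2/\epsilon$, and let $(B,a)$ be the cutoff associated with $(S,R)$. Since $Y$ is infinite and the action is free, there is a non-empty open set $V\subset Y$ such that the sets $gV$ $(g\in B)$ are pairwise disjoint and miss some point $y_1$. Choose a continuous function $\psi\colon Y\to[0,1]$ which is supported in $V$ and equals $1$ on a non-empty open set $O$. For $(t,y)\in T\times Y$, put
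\[k(t,y):=\delta_t+\sum_{g\in\Gamma}a(g)\psi(g^{-1}y)\,(g\mu-\delta_t).\]
At most one term of the sum is non-zero, so $k$ is a continuous map into $\Prob(T)$. Define $p(\nu):=\int k\,d\nu$. This map is continuous and affine, and satisfies (1). It is surjective because $p(\lambda\otimes\delta_{y_1})=\lambda$.

For $s\in S$, replacing the summation index $g$ by $sg$ gives
\[s^{-1}k(st,sy)-k(t,y)=\sum_{g\in\Gamma}(a(sg)-a(g))\,\psi(g^{-1}y)\,(g\mu-\delta_t).\]
By (\ref{eq:a}), only elements of $B$ contribute. Hence at most one term is non-zero, and its norm is at most $2/R$. Integration gives (2).

We have $k=\mu$ on $T\times O$, and so $\|p(\nu)-\mu\|\leq2(1-\nu(T\times O))$. Since $Y$ is a boundary, each $\nu$ has a translate with $(g\nu)(T\times O)>1-\epsilon/2$. For fixed $g$ this is an open condition on $\nu$. By compactness, finitely many $g$ suffice, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:aff}]
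Clearly (3) implies (2). Let $\Gamma\curvearrowright K$ be as in (2). Suppose that $g$ fixes a neighborhood of $x\in K$ pointwise. For any $y\in K$, it fixes $[x,y]_t$ for small $t>0$, and hence fixes $y$. So $g=e$, and the action is topologically free. Next let $\nu$ be a probability measure on $K$ with barycenter $b$, and let $x$ be an extreme point. Choose a net with $g_ib\to x$. Every cluster point of $(g_i\nu)_i$ has barycenter $x$, and is therefore $\delta_x$. Thus $K$ is a topologically free boundary, and (1) follows.

Now assume (1), and take $Y$ as above. Put $K_n:=\Prob(Y^n)$ for $n\geq1$, with the diagonal action. Choose a countable dense set $D_n\subset K_n$ for each $n$. Let $(n_m,\lambda_m)_{m\geq1}$ be a sequence with $n_m\leq m$ and $\lambda_m\in D_{n_m}$, in which every pair $(n,\lambda)$ with $\lambda\in D_n$ occurs infinitely often.

We construct finite symmetric sets $e\in S_1\subset S_2\subset\cdots$ with union $\Gamma$, and maps $p_m\colon K_{m+1}\to K_m$, by induction. Write $p_{n,m}:=p_n\circ\cdots\circ p_{m-1}\colon K_m\to K_n$, with $p_{n,n}=\id$. Suppose that $S_m$ and $p_1,\ldots,p_{m-1}$ have been chosen. By surjectivity there is $\mu_m\in K_m$ with $p_{n_m,m}(\mu_m)=\lambda_m$. Apply Lemma \ref{Lem:step} to $(Y^m,\mu_m,S_m,2^{-m})$ to get $p_m$ and a finite set $E_m$. Then choose $S_{m+1}$ to contain $S_m$, $E_m$, and the $m$th element in a fixed enumeration of $\Gamma$.

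Let $K:=\varprojlim(K_n,p_n)$. It is a metrizable Choquet simplex, being an inverse limit of such simplices under continuous affine surjections \cite{DV}. It maps onto each $K_n$. For $g\in\Gamma$ and $x=(x_n)_n\in K$, define
\[\beta_g(x)_n:=\lim_{m\to\infty}p_{n,m}(gx_m).\]
When $g\in S_m$, the $m$th and $(m+1)$st terms differ by at most $2^{-m}$ in norm, by Lemma \ref{Lem:step} (1) and (2). So the limit exists in norm, uniformly in $x$. Hence $\beta_g$ is a continuous affine map from $K$ to $K$, and
\begin{equation}\label{eq:beta}
\|\beta_g(x)_n-gx_n\|\leq2^{1-n}\qquad(g\in S_n).
\end{equation}
If $g,h,gh\in S_m$, then (\ref{eq:beta}) gives $\|\beta_g\beta_h(x)_m-\beta_{gh}(x)_m\|\leq3\cdot2^{1-m}$. Applying $p_{n,m}$ and letting $m\to\infty$, we get $\beta_g\beta_h=\beta_{gh}$. As $\beta_e=\id$, this shows that $\beta$ is an affine action. For $g\neq e$ and $y\in Y^n$ we have $\|g\delta_y-\delta_y\|=2$. So $\beta$ is faithful by (\ref{eq:beta}).

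To see minimality, let $x\in K$ and $m\geq1$. There is $g\in E_m\subset S_{m+1}$ with $\|p_m(gx_{m+1})-\mu_m\|\leq2^{-m}$. By (\ref{eq:beta}) at level $m+1$, we obtain $\|\beta_g(x)_m-\mu_m\|\leq2^{1-m}$. Therefore
\[\|\beta_g(x)_{n_m}-\lambda_m\|\leq2^{1-m}.\]
It follows that the orbit of $x$ has dense image in every $K_n$, and so it is dense in $K$. The set of extreme points of $K$ is non-empty and invariant, hence dense. Thus $K$ is the Poulsen simplex, which proves (3).

Finally, suppose that $\Gamma$ is exact, so that $Y$ is amenable. For a continuous map $m\colon Y\to\Prob(\Gamma)$, put $\tilde m(x):=\int m(y_1)\,dx_n(y_1,\ldots,y_n)$. This is a continuous map $K\to\Prob(\Gamma)$. For $s\in S_n$, (\ref{eq:beta}) gives
\[\|\tilde m(\beta_sx)-s\tilde m(x)\|_1\leq2^{1-n}+\sup_{y\in Y}\|m(sy)-sm(y)\|_1.\]
Hence $\beta$ is amenable.
\end{proof}

\begin{Rem}
By Theorem \ref{Thm:aff}, a countable group acts minimally and affinely on a compact convex set with more than one point if and only if it has a non-trivial \Cs-simple quotient. Non-amenability is not enough, since there are non-amenable simple groups which are not \Cs-simple \cite{LB}.
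\end{Rem}

\section{Minimal actions of highly transitive groups on the Hilbert cube}\label{Sec:ht}
\subsection{A criterion for acting minimally on the Hilbert cube}
An amenable group has a fixed point in every affine action on a compact convex set. To cover some amenable groups, we keep only one consequence of affineness.

\begin{Def}
A \emph{convex $\Gamma$-space} is a metrizable compact convex subset $K$ of a locally convex space, with an action of $\Gamma$ by homeomorphisms satisfying the following condition. For every $\epsilon>0$ there is $\delta>0$ such that
\[d\bigl(g[x,y]_t,\,g[x,y]_{t'}\bigr)<\epsilon\]
for all $g\in\Gamma$, all $x,y\in K$, and all $t,t'\in[0,1]$ with $|t-t'|\leq\delta$.
\end{Def}
The condition does not depend on the metric $d$. It holds for affine actions, and it passes to countable products.

\begin{Def}
Let $Z$ be a $\Gamma$-space and let $F\subset\Gamma$ be finite. An open set $V\subset Z$ is an \emph{$F$-marker} if it meets every orbit and the sets $gV$ $(g\in F)$ are pairwise disjoint.
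\end{Def}

\begin{Thm}\label{Thm:crit}
Let $\Gamma$ be a countably infinite group. Assume that some convex $\Gamma$-space $Z$ has an $F$-marker for every finite $F\subset\Gamma$. Then $\Gamma$ has a minimal topologically free action on $Q$. If $\Gamma$ is exact, this action can be chosen to be amenable.
\end{Thm}

The Baire category scheme of the proof comes from \cite{GW} and \cite{Suz}. The conjugating homeomorphisms are different: they are not fiberwise, and we obtain them from (Q3).

\begin{proof}
If $\Gamma$ is exact, we first replace $Z$ by $Z\times\Prob(T)$, where $T$ is an amenable compact metrizable $\Gamma$-space. Markers pull back to this product. Put
\[X:=\prod_{k=1}^\infty(Z\times[0,1]),\]
and let $\alpha$ be the diagonal action, which is trivial on the intervals. By (Q1), $X$ is homeomorphic to $Q$. We give $X$ a metric which is a sum of metrics on the factors with summable diameters. The action on $Z$ is faithful because of the markers. Since $Z$ occurs infinitely often as a factor, $\alpha$ is topologically free.

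Let $\mathcal A\subset\mathcal H(\Gamma,X)$ be the closure of the conjugacy class of $\alpha$. Topological freeness and amenability are each countable intersections of open conditions, and are invariant under conjugation. So the topologically free actions form a dense $G_\delta$-subset of $\mathcal A$. If $\Gamma$ is exact, the amenable actions do too. For a non-empty open set $U\subset X$, let $\mathcal E_U$ be the set of $\beta\in\mathcal A$ all of whose orbits meet $U$. It is open by compactness of $X$. By the Baire category theorem, it is enough to show that each $\mathcal E_U$ is dense. Conjugation by $H\in\mathcal H(X)$ carries $\mathcal E_U$ onto $\mathcal E_{H(U)}$. It is therefore enough to show that $\alpha$ lies in the closure of $\mathcal E_U$ for every $U$.

Fix $U$, a finite symmetric set $S\ni e$, and $\epsilon>0$. Write $X=Y\times X'$, where $Y$ is the product of the first $n$ factors, and let $\pi\colon X\to Y$ be the projection. We take $n$ so large that $X'$ has diameter less than $\epsilon$ and $U\supset\pi^{-1}(U_0)$ for a non-empty open set $U_0\subset Y$. Splitting off one more factor, we write
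\[X=Y\times Z\times[0,1]\times X''.\]
Choose $y_0\in U_0$ and $0<\kappa<1$ such that the compact set $C:=\{[y,y_0]_\kappa:y\in Y\}$ is contained in $U_0$. Since $Y$ is a convex $\Gamma$-space, there is an integer $R\geq1$ such that
\begin{equation}\label{eq:tame}
d\bigl(g[y,y_0]_t,\,g[y,y_0]_{t'}\bigr)<\epsilon\qquad(g\in\Gamma,\ y\in Y,\ |t-t'|\leq1/R).
\end{equation}
Let $(B,a)$ be the cutoff associated with $(S,R)$. Choose $h\in\Gamma$ with $B\cap Bh=\emptyset$, and a $(B\cup Bh)$-marker $V\subset Z$. Put $W:=V\cup hV$. The sets $gW$ $(g\in B)$ are pairwise disjoint. Finitely many translates of $V$ cover $Z$. So there is a continuous function $\chi\colon Z\to[0,1]$ supported in $V$ such that $\chi^{-1}(1)$ meets every orbit. For $z\in Z$ and $q\in[0,1]$, set
\[\psi(z,q):=\chi(z)\min\{1,2q\}+\chi(h^{-1}z)\min\{1,2-2q\}.\]
For each $z$, at most one of $\chi(z)$ and $\chi(h^{-1}z)$ is non-zero. Hence $\psi(z,\cdot)$ is monotone and vanishes at an endpoint of $[0,1]$. Define $p\colon X\to Y$ by
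\[p(y,z,q,x''):=\begin{cases}g\,[g^{-1}y,\,y_0]_{\kappa\,a(g)\,\psi(g^{-1}z,q)}&\text{if }z\in gW\text{ with }g\in B,\\ y&\text{if }z\notin BW.\end{cases}\]
This map is continuous, as the support of $\psi$ is a compact subset of $W\times[0,1]$. We check three properties.

(i) \emph{We have $d(p(\alpha_sx),sp(x))<\epsilon$ for $s\in S$ and $x\in X$.} Let $x=(y,z,q,x'')$. Suppose that $z\in gW$ for some $g$ with $g,sg\in B$. Then both points have the form $sg[g^{-1}y,y_0]_t$, and the two values of $t$ differ by at most $1/R$. So (\ref{eq:tame}) applies. If there is no such $g$, then both points equal $sy$ by (\ref{eq:a}).

(ii) \emph{Every $\alpha$-orbit meets $p^{-1}(C)$.} The coordinate $q$ is constant on an orbit. If $q\geq1/2$, take a point of the orbit with $\chi(z)=1$. If $q\leq1/2$, take one with $\chi(h^{-1}z)=1$. In either case $z\in W$ and $\psi(z,q)=1$, so the value of $p$ is $[y,y_0]_\kappa$.

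(iii) \emph{Each point inverse of the map}
\[\Phi\colon X\to Y\times Z\times X'',\qquad \Phi(y,z,q,x''):=(p(y,z,q,x''),z,x''),\]
\emph{is an arc or a point.} Consider the inverse image of $(y',z,x'')$. If $z\notin BW$, it is a copy of $[0,1]$. Let $z\in gW$ with $g\in B$, and put $\tau(q):=\kappa\,a(g)\,\psi(g^{-1}z,q)$. We must solve
\[[g^{-1}y,y_0]_{\tau(q)}=g^{-1}y'\]
for $(y,q)$. Since $\tau(q)<1$, there is at most one solution $y$ for each $q$. A solution exists exactly when $g^{-1}y'$ belongs to $Y_{\tau(q)}$, where $Y_t:=\{[u,y_0]_t:u\in Y\}$. By convexity the sets $Y_t$ decrease as $t$ increases, and $Y_0=Y$. The function $\tau$ is monotone and vanishes at an endpoint. So the compact point inverse projects injectively onto a non-empty subinterval of $[0,1]$. This proves (iii).

By (Q1), the spaces $X$, $X'$, $Z\times X''$, and $Y\times Z\times X''$ are Hilbert cubes. By (iii) and (Q3), $\Phi$ is a uniform limit of homeomorphisms. Compose one of them with the product of $\id_Y$ and a homeomorphism $Z\times X''\to X'$. We obtain $H\in\mathcal H(X)$ such that $\pi\circ H$ is as close to $p$ as we like. We choose it so close that $\pi H(p^{-1}(C))\subset U_0$ and
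\[d(s\pi H(x),sp(x))<\epsilon\qquad(s\in S,\ x\in X).\]
Put $\beta:=H\circ\alpha\circ H^{-1}$. By (ii), $\beta\in\mathcal E_U$. For $s\in S$ and $x\in X$, each of the points
\[\pi\beta_s(Hx)=\pi H(\alpha_sx),\qquad p(\alpha_sx),\qquad sp(x),\qquad s\pi H(x)=\pi\alpha_s(Hx)\]
is within $\epsilon$ of the next, by (i) and the choice of $H$. As $X'$ has diameter less than $\epsilon$, we get $d(\beta_s(Hx),\alpha_s(Hx))<4\epsilon$. Since $S$ and $\epsilon$ were arbitrary, the proof is complete.
\end{proof}

\subsection{Markers for highly transitive groups}
A countable group $\Gamma$ is \emph{highly transitive} if it acts faithfully on a countably infinite set $\Omega$ in such a way that every bijection between finite subsets of $\Omega$ is the restriction of an element of $\Gamma$.

\begin{Thm}\label{Thm:ht}
Every highly transitive countable group has a minimal topologically free action on $Q$. If the group is exact, this action can be chosen to be amenable.
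\end{Thm}

Ramsey's theorem is used below much as in the computation of the universal minimal flow of the infinite symmetric group in \cite{GW2}.

\begin{proof}
We construct a space $Z$ as in Theorem \ref{Thm:crit}. Write $\Sigma$ for the symmetric group on $\{1,\ldots,5\}$. By \cite{FR}, $A_5$ acts without a global fixed point on a finite-dimensional cell, and hence on the product of this cell with $Q$, which is $Q$. Let $D$ be the space of $A_5$-equivariant maps $\Sigma\to Q$, on which $\Sigma$ acts by right translation. Then $D\cong Q\times Q\cong Q$, and $\Sigma$ has no global fixed point in $D$. Fix a $\Sigma$-invariant metric on $D$. The four transpositions $(j\ j{+}1)$ generate $\Sigma$. By compactness there is $\rho>0$ such that every point of $D$ is moved a distance at least $\rho$ by one of them.

By a tuple we mean an injective map $u\colon\{1,\ldots,5\}\to\Omega$. Let $Z$ be the space of maps $z$ from the set of tuples to $D$ which satisfy
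\[z(u\circ\sigma)=\sigma^{-1}z(u)\qquad(\sigma\in\Sigma).\]
We give it the product topology and the action $(gz)(u):=z(g^{-1}\circ u)$. Choose one tuple enumerating each five-element subset of $\Omega$, and identify $D$ with $Q$. This identifies $Z$ with a countable product of copies of $Q$, which is a compact convex set. Each coordinate of $gz$ is the image of a coordinate of $z$ under one of the finitely many homeomorphisms given by $\Sigma$. Since these are uniformly continuous, $Z$ is a convex $\Gamma$-space.

Let $F\subset\Gamma$ be finite. We claim that there is a finite linearly ordered set $E\subset\Omega$ with the following property.
\begin{itemize}
\item[($\ast$)] Let $f\in F^{-1}F\setminus\{e\}$, and let $\sigma$ be the identity or one of the transpositions $(j\ j{+}1)$. Then there are increasing tuples $u,v$ in $E$ with $f\circ u=v\circ\sigma$.
\end{itemize}
We treat the pairs $(f,\sigma)$ one at a time, each time inserting new points into the ordered set built so far. If $f$ moves infinitely many points, choose a tuple $u$ such that the ten points $u(i),fu(i)$ are distinct and new. Order them so that $u$ and $v:=f\circ u\circ\sigma^{-1}$ are increasing. Otherwise $f$ fixes infinitely many points. For $\sigma=\id$ we insert five new fixed points of $f$. For $\sigma=(j\ j{+}1)$, take $\omega\in\Omega$ with $f\omega\neq\omega$, and insert $\omega$ and $f\omega$ if they are not yet present. Then insert four new fixed points of $f$: put $j-1$ of them below both $\omega$ and $f\omega$, one between them, and $4-j$ above both. Let $u$ list these four points and $\omega$ in increasing order, and let $v$ list them and $f\omega$ in increasing order. Then $f\circ u=v\circ\sigma$. This proves the claim. We may assume that $E$ has at least five points.

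Define an open set
\[V:=\{z\in Z: d(z(u),z(v))<\rho/2\text{ for all increasing tuples }u,v\text{ in }E\}.\]
We show that $V$ is an $F$-marker. Let $z\in Z$. Order $\Omega$ like $\mathbb N$, and partition $D$ into finitely many sets of diameter less than $\rho/2$. By Ramsey's theorem, there is $E'\subset\Omega$ with $|E'|=|E|$ such that $z$ maps all increasing tuples in $E'$ into the same part. Choose $g\in\Gamma$ which restricts to the order isomorphism $E'\to E$. Then $gz\in V$. So $V$ meets every orbit.

Suppose next that $z$ and $f^{-1}z$ both lie in $V$ for some $f\in F^{-1}F\setminus\{e\}$. For each $\sigma$ in ($\ast$), take increasing tuples with $f\circ u_\sigma=v_\sigma\circ\sigma$. Since $\sigma=\sigma^{-1}$, we have $(f^{-1}z)(u_\sigma)=\sigma z(v_\sigma)$. Put $x:=z(v_{\id})=(f^{-1}z)(u_{\id})$. From $z\in V$ we get $d(z(v_\sigma),x)<\rho/2$. From $f^{-1}z\in V$ we get $d(\sigma z(v_\sigma),x)<\rho/2$. Thus $d(\sigma x,x)<\rho$ for all four transpositions, contrary to the choice of $\rho$. Hence the sets $gV$ $(g\in F)$ are pairwise disjoint, and Theorem \ref{Thm:crit} applies.
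\end{proof}

\begin{Exm}
The group of finitely supported permutations of $\mathbb N$ is highly transitive and locally finite. The commutator subgroup of the topological full group of an infinite minimal subshift acts faithfully and highly transitively on each orbit. It is finitely generated and simple \cite{Mat}, and amenable \cite{JM}. By Theorem \ref{Thm:ht}, these amenable groups act minimally and topologically freely on $Q$.
\end{Exm}

\begin{Rem}\label{Rem:obs}
Some assumption on the group is necessary. Let $\Gamma$ act minimally on $Q$. Since $Q$ is connected, every finite index subgroup acts minimally as well. If $g$ has finite conjugacy class, its fixed point set is non-empty and invariant under its centralizer, so $g$ acts trivially. Every non-trivial quotient of a virtually nilpotent group has a non-trivial finite conjugacy class. Hence no virtually nilpotent group acts minimally on $Q$.

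Having infinite conjugacy classes is not sufficient. In the Baumslag--Solitar group $\mathbb Z[1/2]\rtimes\mathbb Z$, the normal subgroup $\mathbb Z[1/2]$ is an increasing union of cyclic groups. By compactness it has a fixed point in any action on $Q$, and so it acts trivially in any minimal one. As the quotient is $\mathbb Z$, this group has no minimal action on $Q$.
\end{Rem}

\section{Minimal skew products and Hilbert cube manifolds}\label{Sec:man}
In this section we extend the results above to all connected compact Hilbert cube manifolds.

\begin{Thm}\label{Thm:man}
Let $\Gamma$ be a non-trivial countable group and let $M$ be a connected compact Hilbert cube manifold.
\begin{enumerate}
\item $\Gamma$ has a topologically free boundary action on $M$ if and only if it is \Cs-simple.
\item If $\Gamma$ is highly transitive, then it has a minimal topologically free action on $M$.
\end{enumerate}
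If $\Gamma$ is \Cs-simple or highly transitive, the action in question can be chosen to be amenable if and only if $\Gamma$ is exact.
\end{Thm}

The next proposition is a version of Theorem 1 of \cite{GW} and Theorem 2.1 of \cite{Suz}. In those proofs, a function which varies slowly along orbits is built from F\o lner sets or from amenability of the base. The cutoff (\ref{eq:a}) provides such a function over any base. We record a path of actions for use in Section \ref{Sec:K}. An action on $Z\times Y$ is said to \emph{extend} an action on $Z$ if the projection onto $Z$ is equivariant.

\begin{Prop}\label{Prop:skew}
Let $\alpha\colon\Gamma\curvearrowright Z$ be a minimal action on an infinite compact metrizable space. Let $\mathcal G\curvearrowright Y$ be a continuous minimal action of a path connected topological group on a compact metrizable space. Then there is a continuous path $(\beta^t)_{t\in[0,1]}$ in $\mathcal H(\Gamma,Z\times Y)$ of extensions of $\alpha$ such that $\beta^0=\bar\alpha$ and $\beta^1$ is minimal. If $\alpha$ and $\mathcal G\curvearrowright Y$ are boundary actions, then $\beta^1$ can be chosen to be a boundary action.
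\end{Prop}
\begin{proof}
Put $X:=Z\times Y$. For a space $T$, let $\mathcal N(T)$ be $\Prob(T)$ if we are proving the last assertion, and the set of Dirac measures on $T$ otherwise. In both cases $\mathcal N(T)$ is compact.

Consider the paths $t\mapsto H_t^{-1}\circ\bar\alpha\circ H_t$, where $H_t(z,y)=(z,h(t,z)y)$ for a continuous map $h\colon[0,1]\times Z\to\mathcal G$ with $h(0,\cdot)=e$. Let $\mathcal P$ be the closure of this set of paths under uniform convergence. It is completely metrizable, and consists of paths of extensions of $\alpha$ starting at $\bar\alpha$. For a non-empty open set $U\subset X$ and $0<\epsilon<1$, let $\mathcal E_{U,\epsilon}$ be the set of paths in $\mathcal P$ with the following property:
\[\text{for each }\nu\in\mathcal N(X)\text{ there is }g\in\Gamma\text{ with }(\beta^1_g\nu)(U)>1-\epsilon.\]
This set is open, by compactness of $\mathcal N(X)$. It is enough to show that it is dense, since we may then intersect countably many such sets.

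Fix $(H_t)_t$ as above. Choose non-empty open sets $W\subset Z$ and $V\subset Y$ with $W\times V\subset H_1(U)$. By the assumption on $\mathcal G$ and compactness of $\mathcal N(Y)$, there are $k_1,\ldots,k_m\in\mathcal G$ and compact sets $C_i\subset k_iV$ such that each $\lambda\in\mathcal N(Y)$ satisfies $\lambda(C_i)>1-\epsilon/2$ for some $i$. Choose a path $k\colon[0,1]\to\mathcal G$ with $k(0)=e$ and $k(i/m)=k_i$.

Let $S\ni e$ be a finite symmetric subset of $\Gamma$, let $R\geq1$, and let $(B,a)$ be the associated cutoff. Since $Z$ is infinite and minimal, $W$ is infinite. So there are $z_1,\ldots,z_m\in W$ such that the finite sets $Bz_i$ are pairwise disjoint. Choose a continuous function $\psi\colon Z\to[0,1]$ with $\psi(z_i)=i/m$ which vanishes on each $Bz_i\setminus\{z_i\}$. Put
\[\theta(z):=\max_{g\in\Gamma}a(g)\psi(g^{-1}z).\]
Then $\theta$ is continuous, $\theta(z_i)=i/m$, and $|\theta(sz)-\theta(z)|\leq1/R$ for $s\in S$. Define $G_t(z,y):=(z,k(t\theta(z))y)$. For $s\in S$ we have
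\[G_t^{-1}\bar\alpha_sG_t(z,y)=\bigl(sz,\ k(t\theta(sz))^{-1}k(t\theta(z))y\bigr).\]
For large $R$, this is close to $\bar\alpha_s(z,y)$, uniformly in $t,z,y$. The family $(H_t^{-1})_t$ is equicontinuous. Hence the path
\[\beta^t:=(G_tH_t)^{-1}\circ\bar\alpha\circ(G_tH_t)\]
is as close as we like to the path $H_t^{-1}\circ\bar\alpha\circ H_t$, once $S$ and then $R$ are large.

It remains to check that $(\beta^t)_t\in\mathcal E_{U,\epsilon}$. By continuity, each $z_i$ has an open neighborhood $W_i$ with
\[W_i\times C_i\subset G_1(W\times V)\subset G_1H_1(U).\]Let $\nu\in\mathcal N(X)$, and put $\nu':=G_1H_1\nu$. Choose $i$ with $\nu'(Z\times C_i)>1-\epsilon/2$. Then use the assumption on $\alpha$ to choose $g$ with $(\bar\alpha_g\nu')(W_i\times Y)>1-\epsilon/2$. As $\bar\alpha_g$ preserves $Z\times C_i$, we obtain
\[(\beta^1_g\nu)(U)=(\bar\alpha_g\nu')(G_1H_1(U))\geq(\bar\alpha_g\nu')(W_i\times C_i)>1-\epsilon.\qedhere\]
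\end{proof}

\begin{Lem}\label{Lem:man}
For a connected compact Hilbert cube manifold $M$, the action of $\mathcal H_0(M)$ on $M$ is a boundary action.
\end{Lem}
\begin{proof}
Let $\nu\in\Prob(M)$, let $V\subset M$ be non-empty and open, and let $\epsilon>0$. By (Q2), we may write $M=M'\times Q$ with $M'$ compact. For each $i$, choose $t_i\in[0,1]$ such that the set $N_i$ of points whose $i$th coordinate in $Q$ is $t_i$ is $\nu$-null. Choose also a countable base of $M$ whose members have $\nu$-null boundaries. By regularity, there is a compact set $C$ with $\nu(C)>1-\epsilon$ which misses all these boundaries and all the sets $N_i$.

The set $C$ is zero-dimensional. It is also a Z-set, because the maps which replace the $i$th coordinate by $t_i$ converge to $\id_M$ and have images disjoint from $C$. The space $M$ is path connected and locally contractible. Splitting $C$ into small relatively clopen pieces, we see that every continuous map $C\to M$ is homotopic to any given constant map. By the first part of (Q4), there is a Z-embedding $f\colon C\to M$ with image in $V$. It is homotopic to the inclusion. By the second part of (Q4), some $h\in\mathcal H_0(M)$ satisfies $h(C)\subset V$. Then $(h\nu)(V)>1-\epsilon$.
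\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:man}]
A group with a topologically free boundary action is \Cs-simple, and a group with an amenable action on a compact space is exact. For the remaining implications, take the action $\alpha$ on $Q$ given by Theorem \ref{Thm:aff} or Theorem \ref{Thm:ht}. Apply Proposition \ref{Prop:skew} to $\alpha$ and $\mathcal H_0(M)\curvearrowright M$, using Lemma \ref{Lem:man}. We obtain a minimal extension $\beta^1$ of $\alpha$ on $Q\times M$, which is a boundary action when $\alpha$ is. Amenability passes to extensions. Topological freeness passes to $\beta^1$ because the projection onto $Q$ is open. Finally, $Q\times M\cong M$ by (Q2).
\end{proof}

\section{K-theory of the crossed products}\label{Sec:K}
We now determine the K-groups of the crossed products in the \Cs-simple case. We write $K^{\rm top}_\ast(\Gamma;A)$ for the domain of the Baum--Connes assembly map with coefficients in $A$.

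\begin{Thm}\label{Thm:K}
Let $\Gamma$ be a non-trivial countable exact \Cs-simple group, and let $M$ be a connected compact Hilbert cube manifold. Assume that $M=Q$ or that $\Gamma$ is torsion free. Then $\Gamma$ has an amenable topologically free boundary action on $M$ whose crossed product $A$ satisfies
\[K_\ast(A)\cong K^{\rm top}_\ast(\Gamma;C(M)),\]
where $\Gamma$ acts trivially on $C(M)$ on the right-hand side. The algebra $A$ is simple, separable, and nuclear, satisfies the UCT, and has no tracial state. If $\Gamma$ has paradoxical towers in the sense of \cite{GGKN}, for example if it is acylindrically hyperbolic, then $A$ is a Kirchberg algebra.
\end{Thm}

We use two known results. First, for an amenable action on a compact metrizable space $X$, the assembly map $K^{\rm top}_\ast(\Gamma;C(X))\to K_\ast(C(X)\rtimes\Gamma)$ is an isomorphism, and the crossed product satisfies the UCT (\cite{Tu}; see also \cite{Hig}). Second, suppose that an equivariant $\ast$-homomorphism between separable \Cs-algebras induces isomorphisms on the K-theory of the crossed products by all finite subgroups. Then it induces an isomorphism on $K^{\rm top}_\ast(\Gamma;\cdot)$ \cite{CEO}. The idea of applying such results to a convex amenable space is due to Higson \cite{Hig}. What is new here is that the space can be minimal, so that the crossed product is simple.

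\begin{proof}
Let $\alpha$ be an amenable action on the Poulsen simplex $P$ as in Theorem \ref{Thm:aff}. Every finite subgroup of $\Gamma$ has a fixed point in $P$, and $P$ contracts equivariantly to it along segments. So for any compact metrizable space $Y$ with the trivial action, the inclusion of $C(Y)$ induces an isomorphism
\begin{equation}\label{eq:K}
K^{\rm top}_\ast(\Gamma;C(Y))\cong K^{\rm top}_\ast(\Gamma;(C(P\times Y),\bar\alpha)).
\end{equation}
If $M=Q$, we use $\alpha$ itself. Taking $Y$ to be a point, we get $K_\ast(C(P)\rtimes\Gamma)\cong K_\ast^{\rm top}(\Gamma;\mathbb C)$. This is isomorphic to $K_\ast^{\rm top}(\Gamma;C(Q))$, as $Q$ is contractible.

If $\Gamma$ is torsion free, we use the action $\beta^1$ on $P\times M\cong M$ from the proof of Theorem \ref{Thm:man}. The path $(\beta^t)_t$ defines an action on $[0,1]\times P\times M$. The evaluation maps at $0$ and $1$ are equivariant, and they are homotopy equivalences once the action is forgotten. The only finite subgroup is trivial, so both maps induce isomorphisms on $K^{\rm top}_\ast$. Together with (\ref{eq:K}) for $Y=M$ and amenability of $\beta^1$, this gives the formula.

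The algebra $A$ is simple by \cite{AS}, and nuclear because the action is amenable. A boundary with more than one point has no invariant probability measure, so $A$ has no tracial state. The last assertion follows from Theorems B and C of \cite{GGKN}.
\end{proof}

\begin{Exm}
Let $\Gamma=\mathbb F_d$ with $2\leq d<\infty$. Free groups satisfy the Baum--Connes conjecture with coefficients, and the K-groups of ${\rm C}^\ast_{\rm r}(\mathbb F_d)$ are $\mathbb Z$ and $\mathbb Z^d$. Hence $\mathbb F_d$ has an amenable minimal topologically free action on every connected compact Hilbert cube manifold $M$ whose crossed product $A$ is a Kirchberg algebra with
\[K_i(A)\cong K^i(M)\oplus K^{1-i}(M)^{\oplus d}\qquad(i=0,1).\]
\end{Exm}

\begin{Rem}
The assembly map is natural in the coefficients. So the proof shows that a non-trivial countable exact \Cs-simple group satisfies the Baum--Connes conjecture if and only if the inclusion of simple \Cs-algebras ${\rm C}^\ast_{\rm r}(\Gamma)\subset C(P)\rtimes\Gamma$ induces an isomorphism on K-theory. A related construction with noncommutative coefficients is given in \cite{OS}.
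\end{Rem}

\end{document}
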